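# A short proof that maximal real hypersurfaces are exponentially rare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona proved that maximal real hypersurfaces are rare among the zero sets of real sections of high powers of a positive line bundle. We give a short proof of his rarefaction and approximation theorems. Its only non-elementary analytic input is Hörmander's $L^2$ estimate, applied once. It gives the rate $e^{-cd}$ in all of these theorems, for every smooth metric. A separate last section refines the argument and extends the approximation theorem of Diatta and Lerario to every real projective manifold.

## 1. Introduction

Let $(X,c_X)$ be a smooth connected real projective variety of dimension $n\ge1$. We assume that its real locus $M=\mathbb RX$ is nonempty, since otherwise there is nothing to prove. Let $(L,c_L)$ be a real holomorphic line bundle with a smooth real Hermitian metric of positive curvature $\omega$, and put $v=\int_Xc_1(L)^n$.

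Give $V_d=\mathbb RH^0(X,L^d)$ the norm $\|s\|^2=\int_X|s|^2\,\omega^n/n!$ and the Gaussian probability $\mathbb P$ with density proportional to $e^{-\|s\|^2}$. Write $Z_s$ for the zero set of $s$, $\mathbb RZ_s=Z_s\cap M$, and $b_*$ for the total Betti number over $\mathbb Z/2$.

### Known results

In this generality, the best results I know of are those of Ancona [1].

* **(A1)** There is $a_0<v$ such that $\mathbb P\{b_*(\mathbb RZ_s)\ge ad^n\}=O(d^{-\infty})$ for every $a>a_0$.
* **(A2)** For every $a>0$, $\mathbb P\{b_*(\mathbb RZ_s)\ge b_*(Z_s)-ad^{n-1}\}=O(e^{-c\sqrt d\log d})$. If the metric is analytic, the bound is $O(e^{-cd})$.
* **(A3)** Outside a small set of sections, $\mathbb RZ_s$ is isotopic in $M$ to the real zero set of a section of lower degree $m$. For $m=\lfloor bd\rfloor$ with $b$ close to $1$, the exceptional probability is as in (A1). For $m=d-k$ with $k$ fixed, it is as in (A2).

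His extension to complete intersections [2] uses the same method and has the same rates.

More is known in special cases. Gayet and Welschinger [7] had earlier proved exponential rarefaction for $n\le2$. For $n=2$, Bayraktar and Karaca [3] bound the probability in (A2) by an exponential in $d^2$; we do not improve on that. For $\mathbb CP^n$ with the Fubini–Study metric, Diatta and Lerario [6] used spherical harmonics to reach degree $m$ with exceptional probability at most $Cd^Ce^{-cm^2/d}$.

### Statements

Say that $s\in V_d$ **reduces to degree $m$** if $s$ vanishes transversally along $M$ and there is $s'\in V_m$, vanishing transversally on $X$, such that the pairs $(M,\mathbb RZ_s)$ and $(M,\mathbb RZ_{s'})$ are isotopic.

Put $\nu=1$ if the real line bundle $\mathbb RL\to M$ is trivial, and $\nu=2$ otherwise. The mod 2 class of $\mathbb RZ_s$ is Poincaré dual to $d\,w_1(\mathbb RL)$, so reduction is possible only if $\nu\mid d-m$.

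This condition is left implicit in the arXiv statement of (A3), whose proof lowers the degree by even integers. It cannot be dropped. A smooth curve of even degree in $\mathbb RP^2$ misses some noncontractible loop, whereas a form of odd degree has a zero on every such loop.

**Theorem 1.** *There are $b\in(0,1)$ and $c>0$ with the following properties.*

*(a) For large $d$, with probability at least $1-e^{-cd}$, the section $s$ reduces to every degree $m$ such that $bd\le m\le d$ and $\nu\mid d-m$.*

*(b) For every $a>b^nv$ and all large $d$,*
$$\mathbb P\{b_*(\mathbb RZ_s)\ge ad^n\}\le e^{-cd}.$$

*(c) For every $a>0$ and all large $d$,*
$$\mathbb P\{b_*(\mathbb RZ_s)\ge b_*(Z_s)-ad^{n-1}\}\le e^{-cd}.$$

This contains (A1), (A2) and (A3). It replaces both $O(d^{-\infty})$ and $O(e^{-c\sqrt d\log d})$ by $e^{-cd}$, without assuming analyticity. The proof is Section 3.

Section 4 is not needed for Theorem 1. It shows that the same argument reaches the whole range of degrees in [6], which the method of [1] does not.

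**Theorem 2.** *There are $C,c>0$ such that, for large $d$ and all $1\le m\le d$ with $\nu\mid d-m$,*
$$\mathbb P\{s\text{ does not reduce to degree }m\}\le Cd^Ce^{-cm^2/d}.$$
*Moreover, for large $d$ and all $t>0$,*
$$\mathbb P\{b_*(\mathbb RZ_s)\ge t\}\le Cd^C\exp(-ct^{2/n}/d).$$

Thus the probability in (A1) is exponentially small for *every* $a>0$. Also, with probability tending to $1$, $s$ reduces to a degree $O(\sqrt{d\log d})$.

### What is simpler, and what is borrowed

We keep the strategy of [6]: lower the degree by a small perturbation, then apply the Smith–Thom inequality. We also keep the idea from [1] of factoring out a power of a section $\sigma$ with no real zeros.

In [1], $s$ is projected orthogonally onto the multiples of $\sigma^\ell$. Controlling that projection requires fine Bergman kernel estimates, and these dictate the rates. But any good approximation will do. We divide $s$ by $\sigma^\ell$ near $M$ and approximate the quotient by a global section. The lemma that does this also gives the transversality estimate.

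| Step | Inputs in [1] | Here |
|---|---|---|
| Lowering the degree | Partial Bergman kernels, logarithmic Bergman kernels and off-diagonal decay, in two separate arguments | One $\bar\partial$-equation with a bump function as weight (Lemma 1) |
| Transversality | Diagonal Bergman expansion, a distance formula for the discriminant, its degree via Lefschetz pencils, and a volume bound for tubes | Lemma 1 and a union bound (Lemma 2) |
| Betti numbers | Two-term asymptotics of $b_*(Z_s)$ | The leading term |

The individual techniques are classical. Cutting off and correcting by a weighted $\bar\partial$-solution is Hörmander's method [9], which also underlies Tian's peak sections [12]. Modifying the metric by a cut-off weight appears in Coman–Marinescu [4]. The union bound is a quantitative form of Bulinskaya's lemma; compare Nazarov–Sodin [10].

## 2. Standard tools and notation

Constants $C,c>0$ may change from line to line. They never depend on the degrees or on the sections. We write $\|\cdot\|_U$ for the $L^2$ norm over $U$. We normalize $\omega=i\Theta(L)$; other normalizations only rescale $s$.

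**Hörmander's estimate** [9, 5]. There is $m_0$ such that the following holds for all $m\ge m_0$ and all smooth $\psi:X\to\mathbb R$ with $i\partial\bar\partial\psi\le\omega/2$. Every smooth section $g$ of $L^m$ can be written $g=F+u$, with $F$ holomorphic on $X$ and
$$\int_X|u|^2e^{m\psi}\le\int_X|\bar\partial g|^2e^{m\psi}.\tag{1}$$
This is the usual estimate for the metric $|\cdot|^2e^{m\psi}$, whose curvature is at least $m\omega/2$. The threshold $m_0$ only serves to absorb the Ricci curvature of $\omega$, so it does not depend on $\psi$.

**Topology.** If $s\in V_m$ vanishes transversally on $X$, then
$$b_*(\mathbb RZ_s)\le b_*(Z_s)=vm^n+O(m^{n-1}).\tag{2}$$
The inequality is Smith–Thom [11]. The equality follows from the Lefschetz hyperplane theorem and adjunction [8, Lemma 3]. By Bertini's theorem, almost every $s\in V_m$ vanishes transversally when $m$ is large.

We also use the isotopy lemma: along a smooth path of transversally vanishing sections of a real line bundle over $M$, the zero sets are ambient isotopic.

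**Jets.** Locally on $M$, the bundle $\mathbb RL$ has a unit section, unique up to sign. Using it as a frame, a section $u$ of $L^m$ restricts on $M$ to a complex function $\hat u$, defined locally up to sign. We say that $u$ is *real on $M$* if $\hat u$ is real. For $x\in M$ put
$$J_xu=(\hat u(x),\nabla\hat u(x))\in\mathbb C^{n+1},$$
using an orthonormal basis of $T_xM$. The norm $|J_xu|$ is well defined, and the product rule gives $|J_x(uu')|\le2|J_xu|\,|J_xu'|$. A section that is real on $M$ vanishes transversally along $M$ exactly when its jet is nowhere zero.

**Cauchy's inequality.** If $x\in M$ and $u$ is a holomorphic section of $L^m$ on the ball $B=B(x,1/m)\subset X$, then
$$|\hat u(x)|+|\nabla\hat u(x)|+|\nabla^2\hat u(x)|\le Cm^{n+2}\|u\|_B.\tag{3}$$
Indeed, in one of finitely many charts write $u=g\tau^m$, where $\tau$ is a real holomorphic frame and $|\tau|=e^{-\varphi}$. Then $\hat u=ge^{-m\varphi}$, and $m\varphi$ varies by $O(1)$ on $B$. Now apply Cauchy's inequalities to $g$ on a polydisc of radius $c/m$.

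## 3. Proof of Theorem 1

**Lemma 1 (approximation).** *Let $K\subset M$ be compact and let $U\subset X$ be an open neighbourhood of $K$. There are $\delta,C>0$ such that the following holds for large $m$. If $f$ is a square-integrable holomorphic section of $L^m$ over $U$, real on $M\cap U$, then there is $F\in V_m$ with*
$$\|F\|\le C\|f\|_U,\qquad \max_{x\in K}|J_x(f-F)|\le e^{-\delta m}\|f\|_U.$$

*Proof.* Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $K$. Fix a smooth $\psi\ge0$, supported in the interior of $\{\chi=1\}$ and equal to a positive constant on a neighbourhood $W$ of $K$. Scale $\psi$ so that $i\partial\bar\partial\psi\le\omega/2$, and call its value on $W$ $4\delta$.

Write $\chi f=F+u$ as in (1). The form $\bar\partial(\chi f)=f\bar\partial\chi$ is supported where $\psi=0$, so
$$\int_X|u|^2e^{m\psi}\le C\|f\|_U^2 .$$
Since $\psi\ge0$, this gives $\|F\|\le C\|f\|_U$. On $W$ the section $u=f-F$ is holomorphic, and $\|u\|_W\le Ce^{-2\delta m}\|f\|_U$. By (3), the jet bound follows for large $m$.

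Finally, replace $F$ by $\frac12(F+c_{L^m}\circ F\circ c_X)\in V_m$. This does not increase $\|F\|$, and it replaces $\hat F$ by $\operatorname{Re}\hat F$. Since $\hat f$ is real, both bounds persist. ∎

**Lemma 2 (transversality).** *There is $C$ such that, for large $d$ and all $\varepsilon>0$,*
$$\mathbb P\Big\{\min_{x\in M}|J_xs|\le\varepsilon\|s\|\Big\}\le d^C\varepsilon+e^{-d}.$$

*Proof.* **One point.** We first show that the Gaussian vector $J_xs\in\mathbb R^{n+1}$ has a density bounded uniformly in $x\in M$ and in large $d$.

Around a point of $M$, take holomorphic coordinates $z$ in which $c_X$ is complex conjugation, and a real holomorphic frame $\tau$ with $|\tau|=e^{-\varphi}$. Then $\varphi(\bar z)=\varphi(z)$. Multiply $\tau$ by the exponential of a real quadratic polynomial so as to remove the pluriharmonic part of the second-order Taylor polynomial of $\varphi$. What remains is a positive definite Hermitian form, so $\varphi$ is convex on a small ball $U$. By compactness, it suffices to treat $x$ in the set $K$ of real points of the concentric closed ball of half the radius.

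Since $\varphi(\bar z)=\varphi(z)$, the affine function tangent to $\varphi$ at $x$ is $\operatorname{Re}\lambda$, where $\lambda(z)$ is an affine polynomial with real coefficients. By convexity, $\operatorname{Re}\lambda\le\varphi$ on $U$. Given a unit vector $w\in\mathbb R^{n+1}$, let $p(z)$ be the real affine polynomial whose value and gradient at $x$ form $w$. The section
$$f=p\,(e^{\lambda}\tau)^d$$
is real on $M\cap U$, has $J_xf=w$, and satisfies $|f|\le|p|\le C$ on $U$.

Lemma 1 gives $F\in V_d$ with $\|F\|\le C$ and $\langle J_xF,w\rangle\ge1/2$. So the linear form $s\mapsto\langle J_xs,w\rangle$ on $V_d$ has norm at least $1/(2C)$, for every unit $w$. The covariance matrix of $J_xs$ is therefore at least $c\,\mathrm{Id}$. This bounds the density, and gives
$$\mathbb P\{|J_xs|\le t\}\le Ct^{n+1}\qquad(t>0).\tag{4}$$

**All points.** We may assume $\varepsilon\le1$. We have $\mathbb E\,e^{\|s\|^2/2}=2^{(\dim V_d)/2}$ and $\dim V_d=O(d^n)$. By Markov's inequality, $\mathbb P\{\|s\|>d^n\}\le e^{-d}$ for large $d$.

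Take an $\varepsilon$-net of $M$ with at most $C\varepsilon^{-n}$ points. By (3), the function $x\mapsto|J_xs|$ is Lipschitz with constant $Cd^{n+2}\|s\|$. So if $\|s\|\le d^n$ and $|J_xs|\le\varepsilon\|s\|$ for some $x$, then $|J_ys|\le Cd^{2n+2}\varepsilon$ at some point $y$ of the net. By (4), this has probability at most
$$C\varepsilon^{-n}\big(d^{2n+2}\varepsilon\big)^{n+1}=Cd^{2(n+1)^2}\varepsilon.\qquad∎$$

### A real holomorphic frame $\sigma$ of $L^\nu$ near $M$

For large $k$, a basis $(t_i)$ of $V_k$ embeds $X$ in projective space, and $q_k=\sum t_i^2$ has no zero on $M$. Hence $q_{k+1}/q_k$ is a real holomorphic frame of $L^2$ near $M$. If $\nu=2$, this is our $\sigma$.

A frame of $L^2$ is enough for even $d-m$, and hence for (b) and (c). To include odd $d-m$ when $\nu=1$, take $k$ odd and a nowhere zero continuous section $\theta$ of $\mathbb RL^k$. Then $\theta=\sum g_it_i$, where $g_i=\theta t_i/q_k$ are continuous real functions on $M$. The map
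$$\Phi=(t_it_j/q_k)_{i,j}$$
is holomorphic near $M$ and embeds $M$ in some $\mathbb R^N$. By the Weierstrass theorem, approximate each $g_i$ on $M$ by $P_i\circ\Phi$, with $P_i$ a real polynomial. Then $\sum(P_i\circ\Phi)\,t_i$ is a real holomorphic frame of $L^k$ near $M$. Dividing it by $(q_{k+1}/q_k)^{(k-1)/2}$ gives a frame $\sigma$ of $L$.

### Conclusion of the proof

Fix a neighbourhood $U$ of $M$ and $A>0$ such that $e^{-A}\le|\sigma|\le e^A$ on $U$. Let $\delta$ be given by Lemma 1 for $K=M$. Choose $b<1$ so close to $1$ that
$$\delta b-2A(1-b)>\delta/2.$$

Let $s\in V_d$ and $d=m+\nu\ell$, with $bd\le m\le d$. The quotient $f=s/\sigma^\ell$ is a holomorphic section of $L^m$ over $U$, real on $M$, with $\|f\|_U\le e^{A\ell}\|s\|$. Let $s'\in V_m$ be its approximation from Lemma 1. We have $s-\sigma^\ell s'=\sigma^\ell(f-s')$ and $|J_x\sigma^\ell|\le Cd\,e^{A\ell}$, so
$$\max_{x\in M}|J_x(s-\sigma^\ell s')|\le Cd\,e^{2A\ell-\delta m}\|s\|.\tag{5}$$
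Since $\ell\le(1-b)d$ and $m\ge bd$, the right side is at most $e^{-\delta d/2}\|s\|$ for large $d$.

Apply Lemma 2 with $\varepsilon=e^{-\delta d/2}$. Outside an event of probability at most $e^{-cd}$, which does not depend on $m$, we obtain
$$\max_{x\in M}|J_x(s-\sigma^\ell s')|<\min_{x\in M}|J_xs|.\tag{6}$$

This strict inequality survives a small perturbation of $s'$, so we may assume that $s'$ vanishes transversally on $X$. By (6), every section on the segment from $s$ to $\sigma^\ell s'$ has a nowhere zero jet on $M$. By the isotopy lemma, $\mathbb RZ_s$ is isotopic in $M$ to the zero set of $\sigma^\ell s'$ in $M$, which is $\mathbb RZ_{s'}$. This proves (a).

Now take the smallest $m$ allowed in (a), so that $m=bd+O(1)$. By (2), outside the same event,
$$b_*(\mathbb RZ_s)=b_*(\mathbb RZ_{s'})\le b^nv\,d^n+O(d^{n-1}).$$
This proves (b). It also proves (c), because $b<1$ and almost surely $b_*(Z_s)=vd^n+O(d^{n-1})$. ∎

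## 4. Complement: proof of Theorem 2

The only obstacle to taking $m$ much smaller than $d$ is the factor $e^{2A\ell}$ in (5). We therefore shrink $U$ to a tube of radius about $r$ around $M$. The gain $\delta$ is then of order $r$, while a better choice of frame makes the loss $A$ of order $r^2$.

Take a smooth embedding $\iota$ of $X$ in a Euclidean space, and put $G=\iota-\iota\circ c_X$, scaled to be $1$-Lipschitz. In real charts, $|G(z)|$ is comparable to $|z-\bar z|$. By compactness, $|G|$ is comparable to $\operatorname{dist}(\cdot,M)$ on $X$. Put $T_r=\{|G|<r\}$. This set contains $B(x,r)$ for every $x\in M$.

**Lemma 3.** *There are $\delta,C>0$ such that the following holds for $m\ge m_0$ and $1/m\le r\le1$. If $f$ is a square-integrable holomorphic section of $L^m$ over $T_{4r}$, real on $M$, then there is $F\in V_m$ with*
$$\max_{x\in M}|J_x(f-F)|\le Cm^{n+3}e^{-\delta mr}\|f\|_{T_{4r}}.$$

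*Proof.* Take $\chi$ supported in $T_{4r}$ and equal to $1$ on $T_{3r}$, with $|\bar\partial\chi|\le C/r\le Cm$. Put
$$\psi=2\delta\Big(3r-\sqrt{|G|^2+r^2}\Big).$$
The function $y\mapsto\sqrt{|y|^2+r^2}$ is convex, and its gradient has norm at most $1$. By the chain rule, $i\partial\bar\partial\sqrt{|G|^2+r^2}\ge-C\omega$ uniformly in $r$. So $i\partial\bar\partial\psi\le\omega/2$ for a small $\delta$ independent of $r$.

We have $\psi\le0$ outside $T_{3r}$, and $\psi\ge2\delta r$ on $T_r$. Writing $\chi f=F+u$ as in (1), we get
$$\|u\|_{T_r}\le Cm\,e^{-\delta mr}\|f\|_{T_{4r}}.$$
Apply (3) and make $F$ real, as in Lemma 1. ∎

The next lemma uses the classical device of analytic smoothing by Fourier truncation.

**Lemma 4.** *There are $A,r_0>0$ such that, for $0<r\le r_0$, the bundle $L^\nu$ has a holomorphic frame $\sigma_r$ over $T_{4r}$, real on $M$, with*
$$\big|\log|\sigma_r|\big|\le Ar^2\ \text{ on }T_{4r},\qquad |J_x\sigma_r|\le A\ \text{ for }x\in M.$$

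*Proof.* Let $\sigma$ and $\Phi=(t_it_j/q_k)_{i,j}$ be as in Section 3; the map $\Phi$ is defined for either value of $\nu$. Both commute with the real structures. Choose a real function $g\in C_c^\infty(\mathbb R^N)$ with $g\circ\Phi=\log|\sigma|$ on $M$.

The function $\log|\sigma|-g(\operatorname{Re}\Phi)$ is smooth near $M$, is $c_X$-invariant, and vanishes on $M$. Its differential therefore vanishes along $M$, so
$$\log|\sigma|-g(\operatorname{Re}\Phi)=O(r^2)\quad\text{on }T_{4r}.\tag{7}$$

Write $g(x)=\int\gamma(\xi)e^{i\xi\cdot x}\,d\xi$, with $\gamma$ a Schwartz function, and set
$$g_r(w)=\int_{|\xi|\le1/r}\gamma(\xi)e^{i\xi\cdot w}\,d\xi,\qquad w\in\mathbb C^N.$$
This function is entire and is real on $\mathbb R^N$. Hence
$$\operatorname{Re}g_r(x+iy)=\tfrac12\big(g_r(x+iy)+g_r(x-iy)\big)=\int_{|\xi|\le1/r}\gamma(\xi)e^{i\xi\cdot x}\cosh(\xi\cdot y)\,d\xi.$$
Suppose $|y|=O(r)$. For $|\xi|\le1/r$ we have $|\cosh(\xi\cdot y)-1|\le Cr^2|\xi|^2$. For $|\xi|>1/r$ we have $1\le r^2|\xi|^2$. Therefore
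$$|\operatorname{Re}g_r(x+iy)-g(x)|\le Cr^2\int|\xi|^2|\gamma(\xi)|\,d\xi=O(r^2).\tag{8}$$

Put $\sigma_r=\sigma\exp(-g_r\circ\Phi)$. Since $|\operatorname{Im}\Phi|=O(r)$ on $T_{4r}$, the first bound follows from (7) and (8). The second holds because $g_r$ and its first derivatives are bounded on $\mathbb R^N$ uniformly in $r$. ∎

*Proof of Theorem 2.* With the constants of Lemmas 3 and 4, put
$$\kappa=\min\{1,\ r_0,\ \delta/(4A)\},\qquad r=\kappa m/d.$$
If $\kappa m^2<d$, the first claim is trivial for large $C$. Otherwise $r\ge1/m$, and $m\ge\sqrt d$ is large.

Write $d=m+\nu\ell$ and apply Lemma 3 to $s/\sigma_r^\ell$. In place of (5), we obtain $s'\in V_m$ with
$$\max_{x\in M}|J_x(s-\sigma_r^\ell s')|\le Cd^{n+4}e^{2Ar^2d-\delta mr}\|s\|\le Cd^{n+4}e^{-\delta\kappa m^2/(2d)}\|s\|.$$
By Lemma 2, inequality (6) holds with $\sigma_r$ in place of $\sigma$, outside an event of probability at most $Cd^Ce^{-cm^2/d}$. Here we used $e^{-d}\le e^{-m^2/d}$. As before, (6) implies that $s$ reduces to degree $m$.

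For the second claim, use (2) to fix $B$ such that $b_*(\mathbb RZ_{s'})\le Bm^n$ for all $m\ge1$ and all $s'\in V_m$ vanishing transversally on $X$. Put $y=(t/B)^{1/n}$. If $y>d$, the probability is zero. If $y<4$, the claim is trivial for large $C$. Otherwise choose $m\in[y/2,y)$ with $m\equiv d\pmod2$. A section that reduces to degree $m$ has $b_*(\mathbb RZ_s)\le Bm^n<t$, so the first claim applies. ∎
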